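# Isomorphism Invariants for Semilattices of Total Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selivanov attached to a family $X$ of open sets two semilattices $L(X)$ and $L^*(X)$ of total representations. He classified the second for finite families and left open the classification of the first. We give complete isomorphism invariants for both, for arbitrary families. The semilattice $L^*(X)$ determines $X$ exactly up to sequential homeomorphism. The semilattice $L(X)$ is classified by a space of convergent filters, which reduces to a sheaf of Boolean algebras for countably based families and to an explicit poset for finite ones. For two particular countable Polish spaces, the existence of an isomorphism $L(X)\simeq L(Y)$ is independent of ZFC.

## 1. Introduction

A *total representation* (TR) of a set is a surjection onto it from the Baire space $\mathcal N=\omega^\omega$. If the set is a family $X$ of open subsets of $\mathcal N$, the natural TRs are those $\nu$ whose universal set $\{(a,z)\mid z\in\nu(a)\}$ is open. Their degrees under continuous reducibility form an upper semilattice $L(X)$, the topological counterpart of the Rogers semilattice of a family of computably enumerable sets. Admitting also the TRs of subfamilies, one gets a larger semilattice $L^*(X)$.

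These semilattices were studied by Selivanov [12, Section 9], who was motivated by Ershov's isomorphism problem for Rogers semilattices of finite families [2, 3]. His main theorem on them [12, Theorem 9.2] says that, for finite non-empty $X$ and $Y$, we have $L^*(X)\simeq L^*(Y)$ iff $(X;\subseteq)\simeq(Y;\subseteq)$. He also asked for invariants of $L(X)$ for finite $X$, which is the exact analog of Ershov's problem. He showed that this isomorphism relation is decidable, but left the invariants open. His proofs use Hertling's description of finite-valued functions by labeled forests [4], and results of [8, 11] about these forests. We know of no later progress on either classification.

In this paper we remove the finiteness assumption and treat both semilattices. Theorem 4.1 states that $L^*(X)\simeq L^*(Y)$ iff $X$ and $Y$ are sequentially homeomorphic. It holds for all $T_0$-spaces, and in particular for all families with the compact-open topology. Theorem 5.1 states that, for all families for which these semilattices are non-empty, $L(X)\simeq L(Y)$ iff certain spaces of countably generated convergent filters on $X$ and $Y$ are isomorphic.

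For countably based spaces we make the second invariant more concrete. It consists of the subspace of non-isolated points together with the sheaf of germs of sets of isolated points (Theorem 7.1). Thus $L(X)$ classifies the perfect Polish spaces up to homeomorphism. For a finite family, the invariant is obtained from $(X;\subseteq)$ by replacing each maximal element with one copy for each connected component of the set below it (Theorem 8.1). This answers Selivanov's question. The Boolean algebras cannot in general be replaced by more elementary data: ZFC does not decide whether a convergent sequence and the metric fan have isomorphic semilattices (Theorem 8.2).

Instead of forests we use germs of continuous maps. Our generic points and the operation $p_x$ adapt familiar devices of Wadge theory, cf. [7, 11]. We also use translations of semilattices, which go back to Szász [13], and countable pseudobases in the sense of Schröder [10].

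Sections 2 and 3 collect the facts on filters and germs. Section 4 deals with $L^*(X)$. Sections 5 and 6 prove the two directions of the classification of $L(X)$. Section 7 treats countably based spaces, and Section 8 treats finite families and the independence result.

## 2. Spaces and Filters

Here we fix terminology and define the invariant used for $L(X)$.

All spaces are $T_0$, and neighborhoods are open. We write $x\sqsubset y$ if $x\ne y$ and every neighborhood of $x$ contains $y$. A *proper sequence* is a sequence $(x_n)$ together with a specified limit $x$ different from all the $x_n$. By $X'$ we denote the set of limits of proper sequences in $X$. A *sequential homeomorphism* is a bijection that preserves convergence of sequences in both directions.

A *map into $X$* is a continuous function to $X$ from a zero-dimensional Polish space, possibly empty. All domains may be taken to be subspaces of $\mathcal N$. We write $f\le g$ if $f=g\circ k$ for a continuous $k$. Disjoint sums $\oplus$ give countable suprema for $\le$. Let $L^*(X)$ be the poset of degrees of non-empty maps into $X$, and let $L(X)$ consist of the degrees of surjective maps. A non-empty zero-dimensional Polish space is homeomorphic to a closed subset of $\mathcal N$, hence to a retract of $\mathcal N$ [6]. So each of these degrees contains a map with domain $\mathcal N$.

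A *family* is a non-empty subspace of the space $\mathbf\Sigma^0_1(\mathcal N)$ of open sets. Its topology has the base consisting of the sets $\{A\mid K\subseteq A\}$ with $K$ compact. By [12, Theorems 5.2 and 8.6], $\mathbf\Sigma^0_1(\mathcal N)$ has a TR $\pi$ that is greatest both among the TRs with open universal set and among the continuous TRs. These two classes of TRs therefore coincide, and for families our $L(X)$ and $L^*(X)$ are those of [12]. In a finite family the open sets are the $\subseteq$-upward closed sets. Every non-empty countably based space is homeomorphic to a family, via $x\mapsto\bigcup\{n\cdot\mathcal N\mid x\in U_n\}$, where $(U_n)$ is a base.

A filter $\Phi$ on $X$ is *centered at $x$* if it is countably generated, converges to $x$, and all its members contain $x$. The center is unique by the $T_0$ axiom. Such a filter is *trivial* if $\{x\}\in\Phi$, and *small* if it has a countable member. We write $\Phi\le\Psi$ if $\Phi$ and $\Psi$ have the same center and $\Phi\supseteq\Psi$.

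The filters centered at $x$ form a distributive lattice whose least element is the trivial filter. Joins are intersections, and countable meets are generated by unions. Let $\Phi|S$ be the filter generated by $\Phi$ and $S\cup\{x\}$. The filters $\Phi|S$ are exactly the complemented elements of the interval below $\Phi$. Indeed, $\Phi|(X\setminus S)$ is a complement of $\Phi|S$. Conversely, if $\Phi_0$ and $\Phi_1$ are complementary, choose $S_i\in\Phi_i$ with $S_0\cap S_1=\{x\}$. Then $\Phi_0=\Phi|S_0$.

A proper sequence $s=(x_n)$ with limit $x$ gives a small non-trivial filter $\Phi_s$, generated by the sets $\{x\}\cup\{x_n\mid n\ge m\}$. For filters with the same center we have:

$$\text{if }\Phi\not\le\Psi,\text{ then there is }s\text{ with }\Phi_s\le\Phi\text{ and }\Phi_s\wedge\Psi\text{ trivial.}\tag{2.1}$$

To see this, take $S\in\Psi\setminus\Phi$ and a decreasing base $(S_n)$ of $\Phi$, and choose $x_n\in S_n\setminus S$. Hence every centered filter is the supremum of the filters $\Phi_s$ below it. Every sequence has a constant or an injective subsequence, and $\Phi_s$ is not an atom if $s$ is injective. So the *atoms* centered at $x$ are the principal filters of the sets $\{x,y\}$ with $x\sqsubset y$.

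**Definition 2.1.** Let $\mathcal F^+(X)$ be the set of non-trivial centered filters on $X$, and let $\mathcal F(X)$ consist of the small ones. Write $\Phi_n\to\Phi$ if every member of $\Phi$ belongs to almost all $\Phi_n$. An *isomorphism* $\mathcal F(X)\to\mathcal F(Y)$ is a bijection that preserves, in both directions, this convergence and the relation of having the same center. Isomorphisms $\mathcal F^+(X)\to\mathcal F^+(Y)$ are defined in the same way.

If $\Phi_n\to\Phi$, then the centers of the $\Phi_n$ converge to the center of $\Phi$. An isomorphism $H$ induces a bijection $h:X'\to Y'$ on centers. It also preserves $\le$, as one sees from constant sequences. We let $H$ send the trivial filter at $x\in X'$ to the trivial filter at $hx$.

**Lemma 2.2.** *Let $X$ be a family.*

1. *There is a countable collection $\mathcal B$ of subsets of $X$, closed under finite intersections, such that for every centered filter $\Phi$, each neighborhood of its center includes a member of $\mathcal B\cap\Phi$.*
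2. *For every $S\subseteq X$, all but countably many points of $S$ are limits of injective proper sequences in $S$. In particular, $X\setminus X'$ is countable.*
3. *If $L(X)\ne\emptyset$ and $C\subseteq X$ is countable, then $X\setminus C$ is the range of a map.*

*Proof.* 1. Take the sets $B_W=\{A\in X\mid W\subseteq A\}$, where $W$ is a finite union of basic clopen sets. Let $\Phi$ have center $A$ and a decreasing base $(S_n)$. By compactness, it suffices to show that each $z\in A$ has a basic neighborhood $W$ with $B_W\in\Phi$. Otherwise there are $A_n\in S_n$ and $z_n\notin A_n$ with $z_n\to z$. For large $m$, the compact set $\{z\}\cup\{z_n\mid n\ge m\}$ lies in $A$, but in no $A_n$ with $n\ge m$. This contradicts $A_n\to A$.

2. Choose one $\pi$-name for each exceptional point. If there were uncountably many, one of these names would be the limit of an injective sequence of the others. Applying $\pi$ gives a contradiction.

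3. Let $\nu$ be a continuous TR of $X$. Each set $\{a\mid\nu(a)\ne A\}$ is the projection of a Borel set. So $\nu^{-1}(X\setminus C)$ is analytic, and is therefore empty or a continuous image of $\mathcal N$. ∎

## 3. Germs

In this section $X$ and $Y$ are arbitrary spaces. We study maps modulo locally constant maps, and show that the resulting poset remembers the set $X'$.

A point $a$ is *critical* for a map $f$ if $f$ is not constant on any neighborhood of $a$. The critical points form a closed set $Z_f$, and $f$ takes only countably many values outside $Z_f$. A *germ* is a pair $(f,a)$ with $a\in Z_f$. The images under $f$ of the neighborhoods of $a$ generate a filter $\Phi_{f,a}\in\mathcal F^+(X)$ centered at $f(a)$.

Let $G(g)$ be the set of germs $(f,a)$ such that $f|U\le g$ for some neighborhood $U$ of $a$. Let $\Delta(X)$ be the collection of all the sets $G(g)$, ordered by inclusion. The *support* of $u\in\Delta(X)$ is $\operatorname{supp}u=\{f(a)\mid(f,a)\in u\}$.

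**Lemma 3.1.**

1. *If $(f,a)\in G(g)$, then $G(f|U)\subseteq G(g)$ for some neighborhood $U$ of $a$, and $\Phi_{f,a}\le\Phi_{g,b}$ for some $b\in Z_g$. In particular, $\operatorname{supp}G(g)=g(Z_g)$.*
2. *If open sets $U_i$ cover $Z_f$, then $G(f)=\bigcup_iG(f|U_i)$. The collection $\Delta(X)$ is closed under countable unions. Every cover of one of its members by its members has a countable subcover.*
3. *$f\le g$ iff $G(f)\subseteq G(g)$ and $\operatorname{rng}f\subseteq\operatorname{rng}g$.*
4. *The following are equivalent: (a) $G(f)\subseteq G(g)$; (b) $f\le g\oplus c$ for a locally constant map $c$; (c) there is a continuous $k:Z_f\to Z_g$ with $\Phi_{f,a}\le\Phi_{g,k(a)}$ for all $a\in Z_f$.*

*Proof.* A reduction sends critical points to critical points. This gives item 1 and the formula in item 2. The rest of item 2 follows by using disjoint sums and the Lindelöf property of domains. The right side of item 3 says that every point has a neighborhood on which $f$ reduces to $g$. These local reductions can be glued along a countable clopen partition.

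For item 4, let $c$ be a locally constant map taking all the values that $f$ takes outside $Z_f$. Then (a) implies (b) by items 1 and 3, and (b) clearly implies (a) and (c). Assume (c). We extend $k$ to a reduction of $f$ to $g_1=g\oplus c$. We may suppose that $Z_f\ne\emptyset$.

Fix metrics on the domains. Partition the complement of $Z_f$ into countably many non-empty clopen sets $W_j$ such that $f$ has a constant value $y_j$ on $W_j$, $d(W_j,Z_f)>0$, and $\operatorname{diam}W_j\le d(W_j,Z_f)$. Choose $a_j\in Z_f$ with $d(a_j,W_j)\le2d(W_j,Z_f)$. Then choose $b_j\in g_1^{-1}(y_j)$ with
$$d(b_j,k(a_j))\le d(g_1^{-1}(y_j),k(a_j))+2^{-j},$$
and put $k=b_j$ on $W_j$.

To check continuity, let $z_n\to a\in Z_f$ with $z_n\in W_{j_n}$. Then $j_n\to\infty$. Also $d(z_n,a_{j_n})\le3d(z_n,a)$, so $k(a_{j_n})\to k(a)$. For each neighborhood $V$ of $k(a)$ we have $g_1(V)\in\Phi_{f,a}$, so $g_1(V)$ contains almost all $y_{j_n}=f(z_n)$. Hence $d(g_1^{-1}(y_{j_n}),k(a))\to0$, and so $b_{j_n}\to k(a)$. ∎

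**Lemma 3.2.** *Let $\mathcal U\subseteq\Delta(X)\setminus\{\emptyset\}$ be upward closed, and let $f$ be a map. The following are equivalent.*

1. *Whenever $G(f)=\bigcup_nu_n$ with $u_n\in\Delta(X)$, some $u_n$ lies in $\mathcal U$.*
2. *There is $a\in Z_f$ such that $G(f|U)\in\mathcal U$ for all neighborhoods $U$ of $a$.*

*Proof.* If item 2 holds, choose $n$ with $(f,a)\in u_n$ and use Lemma 3.1(1). If it fails, cover $Z_f$ by countably many open sets $U$ with $G(f|U)\notin\mathcal U$ and use Lemma 3.1(2). ∎

Call a non-empty $u\in\Delta(X)$ *irreducible* if it is not a countable union of strictly smaller elements. By Lemma 3.2, $G(f)$ is irreducible iff $f$ has a *generic point*, that is, a point $a\in Z_f$ with $G(f|U)=G(f)$ for all its neighborhoods $U$. By Lemma 3.1(1),

$$\text{if }a\text{ is generic for }f\text{ and }(g,b)\in G(f),\text{ then }\Phi_{f,a}\subseteq\Phi_{g,b}.\tag{3.1}$$

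Suppose that every neighborhood of $x$ includes the ranges of almost all of the maps $f_n$. Add to the disjoint sum of their domains a point $\infty$, whose basic neighborhoods omit finitely many summands. Let $p_x(f_n)_n$ be the extension of $\bigoplus_nf_n$ that sends $\infty$ to $x$. This is again a map.

In particular, let $\Phi\in\mathcal F(X)$ have center $x$ and a decreasing base of countable sets $S_n$. Take for $f_n$ the inclusion of the discrete set $S_n$ into $X$. We call the resulting map a *fan* of $\Phi$. Its only critical point is $\infty$, and its filter there is $\Phi$. By Lemma 3.1(4), all fans of $\Phi$ define the same element $\langle\Phi\rangle$ of $\Delta(X)$, and

$$\langle\Phi\rangle\subseteq G(f)\iff\Phi\le\Phi_{f,a}\text{ for some }a\in Z_f.\tag{3.2}$$

Thus $x\in\operatorname{supp}u$ iff $u$ includes some $\langle\Phi\rangle$ with $\Phi$ centered at $x$. Two elements of $\Delta(X)$ intersect iff they include a common $\langle\Phi\rangle$. So the relation of intersecting is definable from the order.

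**Proposition 3.3.** *Every isomorphism $\varphi:\Delta(X)\to\Delta(Y)$ induces a bijection $h:X'\to Y'$ and an order isomorphism $H:(\mathcal F(X);\le)\to(\mathcal F(Y);\le)$ such that*
$$\operatorname{supp}\varphi u=h(\operatorname{supp}u),\qquad\varphi\langle\Phi\rangle=\langle H\Phi\rangle.$$

*Proof.* Let $u,v$ be non-empty. We claim that they have the same one-point support iff the following condition holds.

> For all non-empty $u_1\subseteq u$ and $v_1\subseteq v$ in $\Delta(X)$, there is an irreducible $w$ that intersects both $u_1$ and $v_1$, and such that every non-empty element below $w$ intersects $u_1\cup v_1$.

If both supports are $\{x\}$, take $\langle\Phi\rangle\subseteq u_1$ and $\langle\Psi\rangle\subseteq v_1$. Then $w=\langle\Phi\vee\Psi\rangle$ works, by distributivity.

Otherwise, take $u_1=\langle\Phi\rangle\subseteq u$ and $v_1=\langle\Psi\rangle\subseteq v$ with distinct centers $x$ and $y$. If $y\in\bigcap\Phi$, replace $\Phi$ by the principal filter of $\{x,y\}$. Treat $\Psi$ symmetrically. Suppose that $w=G(f)$ is as in the condition, with generic point $a$. Then $f(a)\in\{x,y\}$, say $f(a)=x$. There is $\Psi_1\le\Psi$ with $\langle\Psi_1\rangle\subseteq w$. By (3.1) we have $\Phi_{f,a}\subseteq\Psi_1$, and so $x\sqsubset y$.

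Let $\Theta_1$ be the principal filter of $\{x,y\}$. Let $\Theta_2$ be generated by the sets $(S\setminus\{y\})\cup\{x\}$ with $S\in\Psi_1$. The filter $\Theta_2$ is non-trivial, because $\Psi_1$ is non-trivial and some neighborhood of $y$ omits $x$. Both $\Theta_i$ lie below $\Phi_{f,a}$, so both $\langle\Theta_i\rangle$ intersect $\langle\Phi\rangle$. For $i=1$ this forces $\Phi=\Theta_1$. But $\Theta_1\wedge\Theta_2$ is trivial. This contradiction proves the claim, and the claim yields $h$.

To obtain $H$, it suffices by (3.2) to show that the elements $\langle\Phi\rangle$ are exactly the irreducible elements with one-point support. Fans clearly define such elements. Conversely, let $G(f)$ have one-point support, and let $a$ be generic. The range of $f$ is countable, so $\Phi_{f,a}$ is small. By (3.1), $\Phi_{f,b}\le\Phi_{f,a}$ for all $b\in Z_f$. Lemma 3.1(4), with constant $k$ in both directions, gives $G(f)=\langle\Phi_{f,a}\rangle$. ∎

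## 4. Representations of Subsets

Here we extend [12, Theorem 9.2] to all spaces. That theorem is the finite case of the next one, since homeomorphisms of finite families are just order isomorphisms.

**Theorem 4.1.** *For any $T_0$-spaces $X$ and $Y$, we have $L^*(X)\simeq L^*(Y)$ iff $X$ and $Y$ are sequentially homeomorphic.*

*Proof.* A function on a metrizable space is continuous iff it preserves convergence of sequences. So a sequential homeomorphism induces an isomorphism.

Conversely, let $\varphi:L^*(X)\to L^*(Y)$ be an isomorphism. The minimal degrees are those of the constant maps. Hence there is a bijection $\beta:X\to Y$ with $\operatorname{rng}\varphi f=\beta(\operatorname{rng}f)$. The locally constant degrees are the countable suprema of minimal degrees. By Lemma 3.1(4), $G(f)\mapsto G(\varphi f)$ is therefore an isomorphism $\Delta(X)\to\Delta(Y)$. Let $h$ be given by Proposition 3.3.

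Regard a proper sequence $x_n\to x$ as a map on $\omega+1$, and apply $\varphi$ to it. Comparing ranges and supports, we obtain:

$$hx\text{ lies in }\{\beta x\}\cup\{\beta x_n\mid n<\omega\}\text{ and is the limit of a proper sequence in this set.}\tag{4.1}$$

Call $x\in X'$ *exceptional* if $hx\ne\beta x$, and in that case put $x^*=\beta^{-1}hx$. Applying (4.1) to subsequences, we see that every proper sequence with limit $x$ is eventually equal to $x^*$. In particular, $x\sqsubset x^*$. Applying (4.1) to the constant sequence $x^*\to x$, we get $\beta x^*\sqsubset\beta x$. Moreover, $x^*\notin X'$. Indeed, a proper sequence with limit $x^*$ would converge to $x$ and would eventually avoid both $x$ and $x^*$.

The pairs $\{x,x^*\}$ are thus disjoint. Define a bijection $\eta:X\to Y$ by $\eta x=\beta x^*$ and $\eta x^*=\beta x$ on these pairs, and by $\eta=\beta$ elsewhere. The same construction for $\varphi^{-1}$ gives $\eta^{-1}$. So it suffices to prove that $\eta x_n\to\eta x$ for every proper sequence $x_n\to x$.

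If $x$ is exceptional, then eventually $\eta x_n=\beta x\sqsupset\eta x$, and we are done. Suppose that $x$ is not exceptional, so that $\eta x=\beta x=hx$. Then $\beta z_n\to\beta x$ for every proper sequence $z_n\to x$. Otherwise the image of a subsequence would avoid a neighborhood of $\beta x$, contrary to (4.1). After splitting $(x_n)$ into subsequences, we have three cases.

- No $x_n$ belongs to a pair. Then $\eta x_n=\beta x_n\to\beta x$.
- All $x_n$ are exceptional. Then $(x_n^*)$ is a proper sequence with limit $x$, so $\eta x_n=\beta x_n^*\to\beta x$.
- Each $x_n$ is of the form $y_n^*$. Then $\eta x_n=\beta y_n\sqsupset\beta x_n$ and $\beta x_n\to\beta x$, so $\eta x_n\to\beta x$. ∎

## 5. From Semilattices to Filters

We turn to $L(X)$, where the constant maps are no longer available. Our main result on this semilattice is the following.

**Theorem 5.1.** *Let $X$ and $Y$ be families with $L(X)$ and $L(Y)$ non-empty. Then $L(X)\simeq L(Y)$ iff $\mathcal F(X)\simeq\mathcal F(Y)$.*

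In this section we prove the implication from left to right. By Lemma 3.1(3), $G$ identifies $L(X)$ with
$$\mathcal L=\{u\in\Delta(X)\mid X\setminus\operatorname{supp}u\text{ is countable}\}.\tag{5.1}$$
Indeed, countably many missing values can be supplied by a locally constant summand.

**Lemma 5.2.** *For families as in Theorem 5.1, $L(X)\simeq L(Y)$ implies $\Delta(X)\simeq\Delta(Y)$.*

*Proof.* We reconstruct $\Delta(X)$ from the poset $\mathcal L$, in which suprema of non-empty countable sets are unions. By Lemma 2.2(3), every countable set of germs is disjoint from some $u\in\mathcal L$.

A *translation* is a function $\tau:\mathcal L\to\mathcal L$ such that $\tau(u\cup v)=\tau(u)\cup v$ for all $u,v$. It satisfies $u\subseteq\tau(u)$ and $\tau(u)\cup v=\tau(v)\cup u$. Hence $\tau(u)=u\cup E$, where $E=\bigcap_v\tau(v)$. Since $\bigcap\mathcal L=\emptyset$, the translations correspond bijectively to the members of
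$$\mathcal E=\{E\mid u\cup E\in\mathcal L\text{ for all }u\in\mathcal L\}.$$
Clearly $\Delta(X)\subseteq\mathcal E$.

Every $E\in\mathcal E$ is a union of members of $\Delta(X)$. To see this, let $(f,a)\in E$, and let $(U_n)$ be a neighborhood base at $a$. Suppose that there are germs $\gamma_n\in G(f|U_n)\setminus E$ for all $n$. Choose $u\in\mathcal L$ containing none of them. Lemma 3.1(1) gives $G(f|U_n)\subseteq u\cup E$ for some $n$, a contradiction.

By Lemma 3.1(2), it follows that $E\in\mathcal E$ belongs to $\Delta(X)$ iff every cover of $E$ by members of $\mathcal E$ has a countable subcover. Finally, covering is expressible in terms of translations. Namely, for a non-empty index set $I$, we have $E\subseteq\bigcup_{i\in I}E_i$ iff for every $u\in\mathcal L$ there is a non-empty countable $J\subseteq I$ with
$$u\cup E\subseteq\bigcup_{i\in J}(u\cup E_i).$$
One direction is Lemma 3.1(2). For the other, choose $u$ omitting a given germ of $E$. Inclusion is a special case of covering, so the ordered set $\Delta(X)$ is reconstructed. ∎

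Fix an isomorphism $\varphi:\Delta(X)\to\Delta(Y)$, with $h$ and $H$ as in Proposition 3.3. It remains to show that $H$ preserves convergence. We use the following construction.

Let $\Phi_n\to\Phi$ in $\mathcal F(X)$, with centers $y_n$ and $x$. Choose countable sets $T_n\in\Phi_n$ such that every member of $\Phi$ includes almost all $T_n$. This is possible because $\Phi$ is countably generated. If $y_n\ne x$ for all $n$, let $f_n$ be a fan of $\Phi_n$ with range $T_n$, and put
$$f=p_x(f_n)_n,\qquad w_m=G\big(p_x(f_n)_{n\ge m}\big).$$
Then $\langle\Phi_n\rangle\subseteq w_m$ for $n\ge m$, and
$$w_0=w_m\cup\bigcup_{n<m}\langle\Phi_n\rangle,\qquad\operatorname{supp}w_m=\{x\}\cup\{y_n\mid n\ge m\}.\tag{5.2}$$
The only critical point of $f$ with value $x$ is the added point $\infty$, and $\Phi_{f,\infty}\le\Phi$.

**Lemma 5.3.** *For $x,y\in X'$, we have $x\sqsubset y$ iff $hx\sqsubset hy$.*

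*Proof.* Let $n_z(w)\in\omega\cup\{\infty\}$ be the number of atoms $\Theta$ centered at $z$ with $\langle\Theta\rangle\subseteq w$. These numbers are preserved by $\varphi$ and $h$.

Suppose that $w=G(g)$, that $b$ is generic for $g$ with $g(b)=z$, and that $t\in\operatorname{supp}w\setminus\{z\}$. By (3.1), the set $\bigcap\Phi_{g,b}$ contains $t$. It also contains every $r$ such that $\{t,r\}$ generates an atom counted by $n_t(w)$. Therefore
$$z\sqsubset t\quad\text{and}\quad n_z(w)\ge n_t(w)+1.\tag{5.3}$$

Now let $x\sqsubset y$. Take a constant or injective proper sequence $s$ with limit $y$. Apply the construction above with $\Phi_n=\Phi_s$ for all $n$, and with $\Phi$ generated by the sets $S\cup\{x\}$ for $S\in\Phi_s$. All the $w_m$ are equal, so $\infty$ is generic for $f$. The support of $w_0$ is $\{x,y\}$, and $n_y(w_0)\le1$. By (5.3), $n_x(w_0)>n_y(w_0)$.

By (5.3) in $Y$, a generic point of a map defining $\varphi w_0$ cannot have the value $hy$. Its value is therefore $hx$, and $hx\sqsubset hy$. The converse is symmetric. ∎

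**Lemma 5.4.** *$H$ is an isomorphism $\mathcal F(X)\to\mathcal F(Y)$.*

*Proof.* By symmetry, it suffices to show that $\Phi_n\to\Phi$ implies $H\Phi_n\to H\Phi$. We keep the notation of the construction. After splitting the sequence, we have two cases.

*Case 1: $y_n=x$ for all $n$.* For filters centered at $x$, convergence is definable from $\le$. Namely, $\Phi_n\to\Phi$ iff both of the following hold:

- the $\Phi_n$ have an upper bound $\Theta\in\mathcal F(X)$;
- if $\Psi$ is small and $\Psi\wedge\Phi$ is trivial, then $\Psi\wedge\Phi_n$ is trivial for almost all $n$.

Convergence clearly implies the second condition. For the first, let $(S_{n,m})_m$ be a decreasing base of $\Phi_n$ inside $T_n$. The sets $\bigcup_nS_{n,m}$ generate a small filter converging to $x$, which is an upper bound. Conversely, given $S\in\Phi$, apply the second condition to $\Psi=\Theta|(X\setminus S)$. It gives $S\in\Phi_n$ for almost all $n$.

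*Case 2: $y_n\ne x$ for all $n$.* Write $\varphi w_0=G(g)$. Apply Lemma 3.2 to the set of elements that include some $w_m$, and then to the image of this set under $\varphi$. We get $b\in Z_g$ such that
$$\text{for every neighborhood }V\text{ of }b\text{ there is }m\text{ with }\varphi w_m\subseteq G(g|V).\tag{5.4}$$

We claim that $g(b)=hx$. Otherwise $g(b)=hy_j$ for some $j$. By (5.4), $hy_j\sqsubset hx$, so $y_j\sqsubset x$ by Lemma 5.3. Some neighborhood of $x$ then omits $y_j$, and hence $y_j\notin\operatorname{supp}w_m$ for large $m$. By (5.2), $(g,b)\in\langle H\Phi_n\rangle$ for some $n$. Thus $G(g|V)\subseteq\langle H\Phi_n\rangle$ for some neighborhood $V$ of $b$. This contradicts (5.4), because $hx\ne hy_n$.

The filter $\Psi=\Phi_{g,b}$ is therefore centered at $hx$. It is small, since $g$ has countable range. From $\langle H^{-1}\Psi\rangle\subseteq w_0$ and (3.2) we get $H^{-1}\Psi\le\Phi_{f,\infty}\le\Phi$, so $\Psi\le H\Phi$. Given $S\in H\Phi$, choose a neighborhood $V$ of $b$ with $g(V)\subseteq S$. By (5.4), $\langle H\Phi_n\rangle\subseteq G(g|V)$ for almost all $n$. For these $n$ we have $S\in H\Phi_n$. ∎

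## 6. From Filters to Semilattices

Here we finish the proof of Theorem 5.1. Fix families $X,Y$ and an isomorphism $H:\mathcal F(X)\to\mathcal F(Y)$, inducing $h:X'\to Y'$. We first extend $H$ to filters that are not small, and then use it to transport maps.

Call a proper sequence $s=(y_n)$ with limit $x$ *anchored* if there are non-atoms $\Phi_n\in\mathcal F(X)$, centered at $y_n$, that converge to some $\Theta\in\mathcal F(X)$ centered at $x$.

**Lemma 6.1.** *If $s$ is anchored, then $hs=(hy_n)$ is an anchored proper sequence with limit $hx$, and $H\Phi_s=\Phi_{hs}$.*

*Proof.* The first assertion follows from $H\Phi_n\to H\Theta$. By symmetry, it suffices to prove $\Phi_{hs}\le H\Phi_s$. Suppose that some $S\in H\Phi_s$ omits $hy_n$ for all $n$ in an infinite set $I$.

There is a set $E$ such that both $\Phi_n|E$ and $\Phi_n|(X\setminus E)$ are non-trivial for all $n$ in an infinite set $J\subseteq I$. To see this, fix a countable set belonging to all $\Phi_n$, and put each of its points into $E$ independently with probability $1/2$. If $\Phi_n$ is principal, its least member has two points other than $y_n$, and $E$ separates them with probability $1/2$. Otherwise all members of $\Phi_n$ are infinite, and both restrictions are almost surely non-trivial. So with probability at least $1/2$ we succeed for infinitely many $n\in I$.

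Put $\Theta_0=(\Theta|E)\vee\Phi_s$ and $\Theta_1=(\Theta|(X\setminus E))\vee\Phi_s$. Along $J$, we have $\Phi_n|E\to\Theta_0$ and $\Phi_n|(X\setminus E)\to\Theta_1$. Hence each member of $H\Theta_0$ or $H\Theta_1$ contains $hy_n$ for almost all $n\in J$. But $\Theta_0\wedge\Theta_1=\Phi_s$, so $S$ includes the intersection of two such members. This is a contradiction. ∎

**Lemma 6.2.** *$H$ extends to an isomorphism $\mathcal F^+(X)\to\mathcal F^+(Y)$ with the following property: whenever $S\in\Phi$, there is a countable set $C$ with $h(S\cap X')\cup C\in H\Phi$.*

*Proof.* For a centered filter $\Phi$, put ${\downarrow}\Phi=\{\Theta\in\mathcal F(X)\mid\Theta\le\Phi\}$. By (2.1), this set determines $\Phi$ when $\Phi$ is non-trivial.

Let $\Phi\in\mathcal F^+(X)$ have center $x$ and a decreasing base $(S_m)$. By Lemma 2.2(2), there is a countable set $C_0$ such that, for all $m$, each point of $S_m\setminus C_0$ is the limit of an injective proper sequence in $S_m$. Write $\Phi=\Phi^0\vee\Phi^1$, where $\Phi^0=\Phi|C_0$ and $\Phi^1=\Phi|(X\setminus C_0)$. Note that $X'\in\Phi^1$.

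Every proper sequence $s=(y_n)$ with $\Phi_s\le\Phi^1$ has an anchored tail. Indeed, after dropping finitely many terms we have $y_n\in S_{m(n)}\setminus C_0$ with $m(n)\to\infty$. Choose injective proper sequences $t_n$ in $S_{m(n)}$ with limits $y_n$. Then $\Phi_{t_n}\to\Phi|T$, where $T$ is the countable set of all their terms and limits.

Let $\Psi^1$ be the filter generated by the sets $h(S\cap X')$ with $S\in\Phi^1$. By the previous paragraph and Lemma 6.1, a sequence that is eventually in each member of $\Psi^1$ converges to $hx$. Since $\Psi^1$ is countably generated, it is centered at $hx$. By Lemma 6.1 again, $H$ maps the filters of the form $\Phi_s$ below $\Phi^1$ onto the filters of this form below $\Psi^1$. Put $\Psi=H\Phi^0\vee\Psi^1$.

By distributivity and (2.1), a filter $\Theta\in\mathcal F(X)$ lies below $\Phi$ iff every member of ${\downarrow}\Theta$ lies above a member of ${\downarrow}\Phi^0$ or above some $\Phi_s\le\Phi^1$. The same description applies to $\Psi$. Hence $H({\downarrow}\Phi)={\downarrow}\Psi$. We define $H\Phi=\Psi$. By symmetry, this extends $H$ to a bijection. The stated property holds with $C$ any countable member of $H\Phi^0$.

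Finally, $\Phi_n\to\Phi$ iff for every choice of $\Theta_n\in{\downarrow}\Phi_n$ there is $\Theta\in{\downarrow}\Phi$ with $\Theta_n\to\Theta$. For one direction, take $\Theta=\Phi|T$ with a sufficiently large countable $T$. For the other, if $S\in\Phi\setminus\Phi_n$ for infinitely many $n$, choose $\Theta_n$ with $S\notin\Theta_n$ for these $n$. So the extension preserves convergence in both directions. ∎

**Lemma 6.3.** *For every map $f$ into $X$ there is a map $g$ into $Y$ such that, up to a homeomorphism, $Z_g=Z_f$ and $\Phi_{g,a}=H\Phi_{f,a}$ for all $a\in Z_f$.*

*Proof.* We may assume that the domain of $f$ is closed in $\mathcal N$. For $\sigma\in\omega^{<\omega}$, let $V_\sigma$ be the set of its points that extend $\sigma$. Put $Z=Z_f$, $e=h\circ f|Z$, $\Phi_a=\Phi_{f,a}$ and $\Psi_a=H\Phi_a$.

Call an assignment $a\mapsto\Lambda_a$ of non-trivial centered filters, defined on an open subset of $Z$, *continuous* if all the sets $\{a\mid S\in\Lambda_a\}$ are open. Equivalently, $a_n\to a$ implies $\Lambda_{a_n}\to\Lambda_a$. Continuity is preserved by $H$ and $H^{-1}$. It is also preserved by restriction to a fixed set containing all the centers, provided the restrictions are non-trivial. The assignments $\Phi_a$ and $\Psi_a$ are continuous.

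*Step 1. There are sets $S_0,S_1,\ldots\subseteq Y$ such that each $\Psi_a$ is generated by the $S_i$ that belong to it.*

Take $\mathcal B$ for $Y$ from Lemma 2.2(1), and let $\Theta_a$ be generated by $\mathcal B\cap\Psi_a$. Then $\Theta_a\ge\Psi_a$, and the assignment $\Theta_a$ is continuous. Put $\Lambda_a=H^{-1}\Theta_a\ge\Phi_a$.

Fix $\sigma$, and let $A=f(V_\sigma)$. On $V_\sigma\cap Z$ we have $\Lambda_a|A\ge\Phi_a$, so the assignment $\Lambda_a|A$ is continuous there. Fix $a\in V_\sigma\cap Z$. Since $H$ preserves complemented elements, $H(\Lambda_a|A)=\Theta_a|B$ for some set $B\in H(\Lambda_a|A)$.

For $b$ near $a$, continuity gives $B\in H(\Lambda_b|A)$, and so $H(\Lambda_b|A)\le\Theta_b|B$. In particular, for such $b$ the set $B$ contains $e(b)$ and $\Theta_b|B$ is non-trivial. So the assignment $\Theta_b|B$ is continuous near $a$. Since $A\in H^{-1}(\Theta_a|B)$, the same argument gives $H^{-1}(\Theta_b|B)\le\Lambda_b|A$ near $a$. Thus
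$$H(\Lambda_b|A)=\Theta_b|B\quad\text{for all }b\text{ near }a.$$

By the Lindelöf property, countably many sets $B$ serve for all $\sigma$ and $a$. Now $\Phi_a$ is the meet of the filters $\Lambda_a|f(V_\sigma)$ with $a\in V_\sigma$. So $\Psi_a$ is the meet of the corresponding filters $\Theta_a|B$. We let $(S_i)$ list these sets $B$ together with the members of $\mathcal B$.

*Step 2. There is a countable $C\subseteq Y$ such that $e(V_\sigma\cap Z)\cup C\in\Psi_a$ whenever $a\in V_\sigma\cap Z$.*

The set $f(V_\sigma\setminus Z)$ is countable, so Lemma 6.2 provides such a $C$ for each single pair $(\sigma,a)$. By continuity, it also works near $a$. By the Lindelöf property, a countable union of these sets works everywhere.

*Step 3. The construction.* For $\sigma$ with $V_\sigma\cap Z\ne\emptyset$, put
$$T_\sigma=\bigcap\{S_i\mid i\le|\sigma|\text{ and }S_i\in\Psi_b\text{ for all }b\in V_\sigma\cap Z\},$$
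where the empty intersection is $Y$. These sets decrease as $\sigma$ is extended. By Step 1 and continuity, the sets $T_\sigma$ with $a\in V_\sigma$ form a base of $\Psi_a$.

Add to $Z$ an isolated point $(\sigma,y)$ for each such $\sigma$ and each $y\in T_\sigma\cap C$. As basic neighborhoods of the points of $Z$, take the sets
$$M_\sigma=(V_\sigma\cap Z)\cup\{(\tau,y)\mid\tau\text{ extends }\sigma\}.$$
This space is zero-dimensional and Polish. It is the space of branches of the tree of $Z$ with a non-branching ray attached at $\sigma$ for each point $(\sigma,y)$.

Put $g=e$ on $Z$, and $g(\sigma,y)=y$. Then
$$T_\sigma\cap\big(e(V_\sigma\cap Z)\cup C\big)\subseteq g(M_\sigma)\subseteq T_\sigma.$$
By Step 2, the sets $g(M_\sigma)$ with $a\in V_\sigma$ form a base of $\Psi_a$. So $g$ is continuous, its critical set is $Z$, and $\Phi_{g,a}=\Psi_a$. ∎

*Proof of Theorem 5.1.* One direction follows from Lemmas 5.2 and 5.4. For the other, send $G(f)$ to $G(g)$, where $g$ is given by Lemma 6.3. By Lemma 3.1(4), this is a well-defined order embedding $\Delta(X)\to\Delta(Y)$. The same construction for $H^{-1}$ gives its inverse. This isomorphism acts on supports by $h$. Since $X\setminus X'$ and $Y\setminus Y'$ are countable, (5.1) shows that it maps $L(X)$ onto $L(Y)$. ∎

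## 7. Countably Based Spaces

In this section we simplify the invariant for countably based spaces. For such a space $X$, the set $D_X=X\setminus X'$ is the countable set of isolated points.

For $x\in X'$, write $A=_xB$ if $A$ and $B$ agree on $U\setminus\{x\}$ for some neighborhood $U$ of $x$. Let $\mathbb B_x$ be the Boolean algebra $P(D_X)/{=_x}$, which may have just one element. We denote its elements by their representatives. These algebras are the stalks of a sheaf $\mathbb B^X$ on $X'$. Explicitly, an *isomorphism* $(X',\mathbb B^X)\to(Y',\mathbb B^Y)$ consists of a homeomorphism $h:X'\to Y'$ and Boolean isomorphisms $K_x:\mathbb B_x\to\mathbb B_{hx}$ such that
$$\{x\in X'\mid K_xA=B\}\text{ is open in }X'\text{ for all }A\subseteq D_X,\ B\subseteq D_Y.\tag{7.1}$$

**Theorem 7.1.** *Let $X$ and $Y$ be countably based spaces that have continuous TRs. Then $L(X)\simeq L(Y)$ iff $(X',\mathbb B^X)\simeq(Y',\mathbb B^Y)$.*

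*Proof.* Both spaces are homeomorphic to families, so Theorem 5.1 applies.

Suppose first that $(h,K)$ is given. For $S\subseteq X$ and $T\subseteq Y$, write $S\sim_xT$ if the sets $h(S\cap X')$ and $T\cap Y'$ agree on a neighborhood of $hx$, and $K_x(S\cap D_X)=T\cap D_Y$. This is an isomorphism between the algebras of germs of sets at $x$ and at $hx$. For fixed $S$ and $T$, the relation $S\sim_xT$ holds on an open subset of $X'$.

For $\Phi\in\mathcal F(X)$ centered at $x$, put $H\Phi=\{T\mid S\sim_xT\text{ for some }S\in\Phi\}$. This is a non-trivial filter centered at $hx$, and it is small because $D_Y$ is countable. Suppose that $\Phi_n\to\Phi$, where $\Phi_n$ has center $y_n$, and that $S\sim_xT$ with $S\in\Phi$. For large $n$ we have $S\in\Phi_n$ and $S\sim_{y_n}T$, so $T\in H\Phi_n$. By symmetry, $H$ is an isomorphism $\mathcal F(X)\to\mathcal F(Y)$.

Conversely, let $H$ be such an isomorphism, extended as in Lemma 6.2. The neighborhood filter $\Omega_x$ is the greatest filter centered at $x$, so $H\Omega_x=\Omega_{hx}$. In $X'$ we have $y_n\to x$ iff $\Omega_{y_n}\to\Omega_x$. Hence $h$ is a homeomorphism. On the complemented elements $\Omega_x|A$, the function $H$ induces a Boolean isomorphism
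$$H_x:P(X)/{=_x}\to P(Y)/{=_{hx}}.$$
It need not send $D_X$ to $D_Y$, so some work is required to extract $K_x$.

*Step 1. Suppose that $x\in A$, $hx\in B$ and $H_xA=B$. Then for all $\Phi\in\mathcal F^+(X)$ with center sufficiently near $x$, we have $A\in\Phi$ iff $B\in H\Phi$.*

Suppose that filters $\Phi_n\in\mathcal F^+(X)$ contain $A$ and that their centers converge to $x$. Then $\Omega_x|A$ is non-trivial and $\Phi_n\to\Omega_x|A$. So $B\in H\Phi_n$ for almost all $n$. By first countability this proves one implication, and the other is symmetric.

Let $Q_X$ be the set of those $q\in X'$ for which $\Omega_q$ is an atom, and let $R_X=X'\setminus Q_X$. Clearly $h$ respects this partition. Each $q\in Q_X$ has a least neighborhood $\{q,\rho q\}$, and $\rho q\in D_X$ by the $T_0$ axiom. Extend $\rho$ to $Q_X\cup D_X$ by the identity on $D_X$. We use the same notation in $Y$.

*Step 2. $H_xR_X=R_Y$.*

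Each $y\in R_X$ is the center of a non-atom in $\mathcal F(X)$. Otherwise, since small filters are closed under joins, there would be only one member of $\mathcal F(X)$ centered at $y$, and by (2.1) it would equal $\Omega_y$. If $y_n\to x$ with $y_n\in R_X$, such non-atoms converge to $\Omega_x|T$ for a suitable countable $T$. Thus all proper sequences in $R_X$ are anchored, and the same holds in $R_Y$. By Lemma 6.1, $H$ maps the filters $\Phi_s$ below $\Omega_x|R_X$ onto those below $\Omega_{hx}|R_Y$. Taking suprema proves the assertion.

*Step 3. Definition of $K_x$.*

Let $A\subseteq D_X$. By Step 2, $H_x(\rho^{-1}A)=B_0$ for some $B_0\subseteq Q_Y\cup D_Y$. Put $B=B_0\cap D_Y$. Let $q\in Q_X\setminus\{x\}$ be near $x$, and apply Step 1 to $\rho^{-1}A\cup\{x\}$, $B_0\cup\{hx\}$ and $\Omega_q$. We find that if $\rho q\in A$, then both $hq$ and $\rho hq$ lie in $B_0$. The same argument for $D_X\setminus A$ shows that if $\rho q\notin A$, then neither of them lies in $B_0$. Consequently $B_0=_{hx}\rho^{-1}B$, and
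$$\rho q\in A\iff\rho hq\in B\qquad\text{for all }q\in Q_X\setminus\{x\}\text{ near }x.\tag{7.2}$$

An open set containing $q$ contains $\rho q$. So $A\mapsto\rho^{-1}A$ induces an order embedding of $\mathbb B_x$ into $P(X)/{=_x}$. We have shown that $H_x$ maps its image into the corresponding image in $Y$, and by symmetry onto it. Hence the rule
$$K_xA=B\iff H_x(\rho^{-1}A)=\rho^{-1}B$$
defines a Boolean isomorphism $K_x:\mathbb B_x\to\mathbb B_{hx}$.

*Step 4. Verification of (7.1).*

Let $K_xA=B$. Points of $Q_X$ are isolated in $X'$, so we may assume that $x\in R_X$. For $q\in Q_X$, the algebra $\mathbb B_q$ has two elements, and $A$ represents its unit iff $\rho q\in A$. So (7.2) gives $K_qA=B$ for $q\in Q_X$ near $x$.

Next put $A^+=\rho^{-1}A\cup R_X$ and $B^+=\rho^{-1}B\cup R_Y$, so that $H_xA^+=B^+$. Let $y\in R_X$ be near $x$. Since $y\in A^+$ and $hy\in B^+$, Step 1 says that $\Phi\le\Omega_y|A^+$ iff $H\Phi\le\Omega_{hy}|B^+$. Thus $H_yA^+=B^+$. Removing $R_X$ and $R_Y$ by Step 2, we get $K_yA=B$. ∎

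**Corollary 7.2.** *Let $X$ and $Y$ be countably based spaces with continuous TRs and without isolated points. Then $L(X)\simeq L(Y)$ iff $X$ and $Y$ are homeomorphic.*

## 8. Finite Families and an Independence Result

We now apply Theorem 7.1 to the question left open in [12, Section 9].

Let $P$ be a finite poset. Define a poset $P^\flat$ as follows. Keep the non-maximal elements of $P$ with their order. For each maximal $m\in P$ and each connected component $C$ of the comparability graph on $\{x\mid x<m\}$, add a new maximal element $(m,C)$ lying above exactly the elements of $C$. In particular, elements that are both maximal and minimal disappear.

**Theorem 8.1.** *For finite families $X$ and $Y$, we have $L(X)\simeq L(Y)$ iff $(X;\subseteq)^\flat\simeq(Y;\subseteq)^\flat$.*

*Proof.* Here $D_X$ is the set of maximal elements. The algebra $\mathbb B_x$ is the power set of the set $M(x)$ of maximal elements above $x$. So an isomorphism $(X',\mathbb B^X)\to(Y',\mathbb B^Y)$ consists of an order isomorphism $h:X'\to Y'$ and bijections $\kappa_x:M(x)\to M(hx)$. Condition (7.1) says exactly that $\kappa_y=\kappa_x|M(y)$ whenever $x\le y$ in $X'$.

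Such data exist for $X$ and $X^\flat$. Take $h$ to be the identity, and put $\kappa_x(m)=(m,C)$, where $C$ is the component containing $x$. By Theorem 7.1, $X^\flat\simeq Y^\flat$ therefore implies $L(X)\simeq L(Y)$.

Conversely, let such data be given for $X$ and $Y$, and let $(m,C)\in X^\flat$. Since $C$ is connected, the element $m_1=\kappa_x(m)$ does not depend on $x\in C$. The connected set $h(C)$ lies in a component $C_1$ of $\{y\mid y<m_1\}$. The same argument for the inverse data gives $h(C)=C_1$. So $h$, together with $(m,C)\mapsto(m_1,C_1)$, is an isomorphism $X^\flat\to Y^\flat$. ∎

For example, two incomparable elements with a common upper bound give the same semilattice $L$ as two disjoint two-element chains. Their semilattices $L^*$ are not isomorphic.

For infinite spaces, the isomorphism type of even a single stalk can depend on set theory. Let $\omega+1$ be the convergent sequence. Let $M=(\omega\times\omega)\cup\{\infty\}$ be the metric fan: the points of $\omega\times\omega$ are isolated, and the basic neighborhoods of $\infty$ omit finitely many columns $\{n\}\times\omega$. Both are countable Polish spaces.

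**Theorem 8.2.** *The Continuum Hypothesis implies $L(\omega+1)\simeq L(M)$. The Open Coloring Axiom implies $L(\omega+1)\not\simeq L(M)$. Hence, if ZFC is consistent, it does not decide whether these semilattices are isomorphic.*

*Proof.* Each space has exactly one non-isolated point. By Theorem 7.1, the semilattices are isomorphic iff
$$P(\omega)/\mathrm{Fin}\simeq P(\omega\times\omega)/I,$$
where $I$ is the $F_\sigma$ ideal generated by the columns.

Under the Continuum Hypothesis, the quotient by any proper $F_\sigma$ ideal containing the finite sets is isomorphic to $P(\omega)/\mathrm{Fin}$. This is a theorem of Just and Krawczyk [5]; see also [9].

The Stone spaces of the two algebras are the Čech–Stone remainders of $\omega$ and of $\omega\times\beta\omega$. Dow and Hart [1] proved the following from the Open Coloring Axiom: if a locally compact, $\sigma$-compact, non-compact Hausdorff space has a remainder that is a continuous image of $\beta\omega\setminus\omega$, then it is the union of a copy of $\omega$ and a compact set. The space $\omega\times\beta\omega$ is not such a union. So under this axiom the algebras are not isomorphic. ∎

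## 9. Conclusion

The two semilattices retain different amounts of information about a family of open sets. The semilattice $L^*(X)$ remembers the points of $X$ and their convergence. The semilattice $L(X)$ remembers the non-trivial centered filters and their convergence. In the countably based case, it recovers the non-isolated points exactly, and sees the isolated points only through the Boolean algebras of their germs. Our arguments use arbitrary subsets and non-effective countable choices, and we make no claim about the corresponding questions for computable numberings.
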